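# Superposition and Completion with Arbitrary Reduction Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The completeness theorems for superposition and for unfailing Knuth–Bendix completion assume a reduction order that can be made total on ground terms. We show that this assumption cannot simply be dropped, even when a finite convergent system exists for the given order. No paramodulation rule of bounded depth repairs this if ordinary interreduction is kept. We then give a repair: a congruence rule and a root variable rule, both restricted to equations that the order cannot orient. The resulting calculus is refutationally complete for **every** reduction order, with arbitrary selection, demodulation, subsumption and tautology deletion. On equations, it finds the canonical rewrite system whenever one exists, with full interreduction.

## 1. Background and contribution

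A rewrite system terminates exactly when it is contained in a reduction order. Many reduction orders have no ground-total extension. Any order with f(a) > f(b) and g(b) > g(a) is an example. Problems 34 and 85 of the RTA list [14] ask how completion and ordered theorem proving can do without such restrictions on the order. The best previous results that I know are the following.

- Bachmair, Dershowitz and Plaisted [2] proved that ordered (unfailing) completion finds the canonical system whenever it exists, provided the order can be made ground-total. Bachmair and Ganzinger [3] proved superposition complete, with simplification, for such orders.
- Devie [8] removed totality for *linear* equations. The ground-total and linear cases are the two completeness theorems in the modern account by Hirokawa, Middeldorp, Sternagel and Winkler [11, §8].
- Bofill, Godoy, Nieuwenhuis and Rubio [6] answered both RTA problems as posed. They use *ordered paramodulation*, which also makes inferences into the smaller sides of oriented equations. Their completion procedure does not interreduce as it runs.
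- Bofill and Rubio [7] added specially adapted redundancy notions, including demodulation, and obtained a completion procedure with simplification. Their calculus is still ordered paramodulation.

This leaves the problem for the standard procedures. *Are superposition and ordered completion, with their ordinary simplification rules, complete for arbitrary reduction orders? If not, what must be added?*

Theorem 3 answers the first question negatively. Theorems 1 and 2 answer the second. To my knowledge, they are the first completeness theorems for arbitrary reduction orders and unrestricted input that allow ordinary interreduction and need no inference into the smaller side of an oriented equation.

The key idea comes from λ-superposition, by Bentkamp, Blanchette, Tourret, Vukmirović and Waldmann [5], and its precursor [4]. Their term order is not compatible with application to arguments. They therefore rewrite only where the order behaves well. An explicit rule, ArgCong, recovers the remaining congruence, and its conclusions are oriented independently of their premises. Redundancy is weakened so that these conclusions survive.

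We treat missing totality in the same way. In our normal proofs, an equation with incomparable sides is used only at the root, and an explicit rule puts it into context. We also use proof orderings [1, 8], the model construction of [3], and the idea from [6] of extending a reduction order to a nonmonotonic well-order.

## 2. The calculus and the theorems

Fix a signature Σ, an infinite set V of variables, and a *reduction order* >. This is a well-founded strict order on terms, closed under contexts and substitutions. A term u *encompasses* l if some subterm of u is a substitution instance of l. The union of > with strict encompassment is well-founded [11, §2.1].

Fix X = ∅ or X = V, and let T be the set of terms over Σ and X, assumed nonempty. An *instance* always means a substitution instance whose terms lie in T.

Equations are unordered pairs. An equation is *flat* if its sides are distinct and incomparable under >. It is *loose* if it has a flat instance.

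Clauses are finite multisets of literals s ≈ t and s ≉ t, taken up to renaming. We write ≐ for either sign. Orders on terms extend to literals through the multisets {s,t} and {s,s,t,t}, respectively, and then to clauses by multiset extension.

A selection function selects an arbitrary set of negative literals in each clause. A literal L of C is *eligible* for σ if it is selected, or if nothing is selected in C and no other literal occurrence L′ has L′σ > Lσ. *Strictly eligible* is defined with ≥ in place of >.

### Inferences

The first three rules are standard superposition. Premises are renamed apart.

**Sup.** From D ∨ l ≈ r and C ∨ s[u] ≐ t, infer (D ∨ C ∨ s[r] ≐ t)σ, where σ = mgu(l,u). We require that u is not a variable, rσ ≱ lσ and tσ ≱ sσ. Both displayed literals must be eligible, strictly if positive.

**ERes.** From C ∨ u ≉ v, infer Cσ, where σ = mgu(u,v) and u ≉ v is eligible.

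**EFact.** From C ∨ s′ ≈ t′ ∨ s ≈ t, infer (C ∨ t ≉ t′ ∨ s ≈ t′)σ, where σ = mgu(s,s′), tσ ≱ sσ, and s ≈ t is eligible.

We add two rules.

**VSup.** As Sup, except that u is a variable forming the whole side s, and lσ ≈ rσ is loose.

**Cong.** From C ∨ s ≈ t, where s ≈ t is loose and strictly eligible, infer

C ∨ f(x₁,…,s,…,xₖ) ≈ f(x₁,…,t,…,xₖ)

for each f ∈ Σ and each argument position, with distinct fresh variables xᵢ.

Cong is a restricted use of the functional reflexivity axioms of [13]. If X = ∅ and > is ground-total, no equation is loose, and the calculus is standard superposition. In general, one may safely treat every flat equation as loose, since extra consequences are allowed below.

### Simplification

A positive unit clause l ≈ r with l > r may be *marked*, and is then called a *rule*. Marked and unmarked copies count as different members of a clause set. The simplification steps are as follows.

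- **Orient.** Mark an unmarked unit l ≈ r with l > r.
- **Delete.** Remove a tautology, that is, a clause containing u ≈ u or complementary literals.
- **Subsume.** Remove an unmarked C if Bσ ⊆ C for some member B that is not a variant of C.
- **Rewrite.** In a member C, replace one occurrence of lσ by rσ, where l ≈ r is another member and lσ > rσ. The result is marked exactly when C is a rule and the occurrence is in its smaller side.

Rewrite has the usual proviso:

> (P) Suppose C is a positive unit s ≈ t, the occurrence is the whole side s, and s is a variant of l. Then one of the following must hold: t > s; or C is unmarked and l ≈ r is a rule; or C is unmarked and t > rσ.

These steps include all simplification rules of ordered completion in [11]: orient, delete, compose, simplify and collapse. They also include demodulation under the encompassment condition, as studied for total orders in [9].

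A *derivation* is a sequence N₀, N₁, … of clause sets in which each step adds logical consequences or performs a simplification. A clause is *derived* if it belongs to some Nᵢ. It is *persistent* if it belongs to all Nᵢ from some point on.

A derivation is *fair* if every conclusion of an inference from persistent clauses is derived. It is *reduced* if no simplification applies to the set of persistent clauses.

### Results

**Theorem 1.** For every reduction order and selection function, every fair derivation from an unsatisfiable clause set derives the empty clause.

A rewrite system is *canonical* if it is terminating and confluent, its right-hand sides are irreducible, and no left-hand side is reducible by another rule.

**Theorem 2.** Let X = V. Let E be a set of equations that has an equivalent canonical system R contained in >. In every fair, reduced derivation from E consisting of positive unit clauses, the persistent clauses are exactly the rules of R. If Σ, E and R are finite and > is decidable, this gives a terminating procedure that computes R.

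An *n-shallow paramodulant* of a clause C is obtained from a substitution instance of C by one replacement, using any available unit equation in either direction. The position must be a nonvariable position of C, or lie at depth less than n below a variable position of C. Depth 0 means the variable position itself. There are no ordering restrictions. Thus n = 0 covers all ordinary paramodulation from unit equations.

**Theorem 3.** For every n ≥ 0 there are a finite set Eₙ of equations and a decidable reduction order containing a finite canonical system for Eₙ, such that Eₙ implies a ground equation a ≈ m and the following hold.

(a) No run of ordered completion, deducing its critical pairs by Sup, derives a ≈ m from E₀. Standard superposition does not refute E₀ ∪ {a ≉ m}, even without simplification.

(b) For every n, there is a run from Eₙ that computes all n-shallow paramodulants of its persistent equations, interreduces them, and never derives a ≈ m. It does not find the canonical system.

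In particular, Cong cannot be replaced by paramodulation to any fixed depth below variables.

## 3. Normalizing equational proofs

Fix a fair derivation. Choose a well-order ≻ on T that contains > and the proper superterm relation. This is possible because their union is well-founded. The order ≻ need not be closed under contexts, and it is used only in proofs.

Let F be a set of literals over T. Later, F will consist of literals already known to be false. The following notions depend on F.

A *witness* for an equation e is a pair (C,θ) such that C is derived and Cθ = D ∨ e is an instance with all literals of D in F. We call D the *side clause*.

An equation is *supported* if it has a witness. It is *active* if it has a witness in which C is persistent, nothing is selected in C, and e ≻ L for every L in D.

A *step* K[l] ↔ K[r] uses a supported equation l ≈ r with l ≠ r, in a context K. We write K[l] → K[r] if l > r and call the step *oriented*. We write K[l] ⇌ K[r] if l ≈ r is flat. Thus the kind of a step depends on its equation, not on its endpoints.

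A step is active if its equation is. A *conversion* is a finite sequence of steps. We write ↔⁼ for at most one step.

A conversion is *short* if it has the form

u →* · ←* v or u →* · ⇌ · ←* v.

Write **u ⇓ v** if there is a short conversion from u to v whose steps are all active and whose flat step, if any, is at the root. Support, activity and ⇓ are preserved when F grows.

A *down step* from u is an oriented step u → u′, or a flat root step u ⇌ u′ with u ≻ u′. Every term in a short conversion is ≤ one of the endpoints. It follows that

(1) if u ⇓ v and u ≻ v, then the conversion begins with an active down step.

Call F *adequate* if it has these three properties.

- **(F1)** No tautology and no instance of a derived clause has all its literals in F.
- **(F2)** Applying a down step to a side of a literal in F gives a literal in F.
- **(F3)** We have u ⇓ v whenever u ≉ v is in F, and whenever u ≈ v is supported and is ≼ some literal of F.

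The aim of this section is to show that, for adequate F, all convertible terms satisfy ⇓.

**Lemma 4 (lifting).** Let Cθ = D₂ ∨ L be an instance of a persistent clause, where L is u ≐ v and v ≱ u. Suppose either that L comes from a selected literal, or that nothing is selected and L is ≻-greatest in Cθ, strictly if positive.

Consider an active step from u to u′ with side clause D₁. Suppose it is either an oriented step u → u′ or a flat root step. Then one of the following holds.

- **(α)** D₁ ∨ D₂ ∨ u′ ≐ v is an instance of a derived clause.
- **(β)** The step is oriented, and some instance Cθ′ arises from Cθ by this step followed by zero or more oriented steps with the same equation.

*Proof.* Suppose the step is oriented and occurs at or below a variable position of C, holding x. Obtain θ′ by performing the step inside xθ. Rewriting the other occurrences of xθ gives (β).

Otherwise, the step is at a nonvariable position of C, or it is a flat root step at a variable side. The instantiating substitutions unify the overlapped terms, so they factor through a most general unifier. If an ordering or eligibility condition failed, the offending comparison would also hold for the instances, by stability of >. This would contradict the hypotheses, since > is contained in ≻. In the variable case, the equation used is loose because it has a flat instance. So Sup or VSup applies, and fairness gives (α). ∎

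### Costs

Order *tokens* (v,i) ∈ T × {0,1,2} lexicographically, using > on terms. Assign costs as follows.

| Step | Cost |
|---|---|
| v → w, active | {(v,0)} |
| v → w, not active | {(v,1)} |
| v ⇌ w | {(v,2), (w,2)} |

The cost of a conversion is the multiset union of the costs of its steps. Costs are compared by the multiset extension, which is well-founded. Comparisons are preserved when conversions are put into a common context.

We will use this bound:

(2) A short conversion from u to v costs at most {(u,2),(v,2)}, and strictly less unless it is a single flat step.

To see this, split the tokens into a left and a right part, giving each part one token of the flat step if there is one. If the left part contains an oriented step, all its tokens are below (u,2). Otherwise it is empty or equals {(u,2)}. The right part is symmetric.

**Lemma 5.** Let F be adequate, and let e = (s ≈ t) be supported, with s ≻ t.

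(a) If s > t, some conversion from s to t costs less than {(s,1)}.

(b) If e is flat, then e is active or some conversion from s to t costs less than {(s,2),(t,2)}.

*Proof.* First suppose e is ≼ some literal of F. Then s ⇓ t by (F3), and (b) follows from (2). For (a), the conversion starts with an active down step by (1). This cannot be a flat root step s ⇌ t′, since then t′ ≤ t < s. So its token is (s,0), and all other terms in the conversion are < s. This proves (a).

For the remaining equations, we use induction on a witness (C,θ), where Cθ = D ∨ e and e is above every literal of F.

If C is a positive unit, let κ be the pair consisting of the side of C that yields s and the mark of C. Order these pairs lexicographically. Strictly more general sides are smaller, variants are identified, and marked is smaller than unmarked. For all other clauses, let κ = ∞.

The induction measure is the lexicographically ordered tuple

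(s, κ, Cθ, C).

The first and third components are compared by ≻. In the last, strictly more general clauses are smaller. This order is well-founded.

If C is persistent and has no selected literal, then e is active and both claims hold. In all other cases, we obtain either a smaller witness for e, which finishes the proof, or the following situation:

> (∗) One or more oriented steps turn Cθ into an instance D′ ∨ s′ ≈ t′ of a derived clause, where s →* s′ and t →* t′. Either all these steps are active, or there is a single step and it comes from Rewrite.

*Suppose C is not persistent.* Then some simplification removes it.

- Delete is impossible. By (F1), D is not a tautology, and e is nontrivial. So D would contain s ≉ t, which is above e.
- Orient gives a witness with smaller κ.
- Subsume gives an instance Bσθ ⊆ Cθ, which contains e by (F1). This witness does not increase κ. Either its instance is smaller, or Bσ = C and B is strictly more general.
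- Rewrite gives (∗), because every instance of a derived positive unit is supported.

*Suppose C is persistent and has a selected literal.* Then κ = ∞. The instance u ≉ v of that literal lies in F.

If u = v, ERes gives a smaller witness. Otherwise assume u ≻ v. By (F3) and (1), u has an active down step, using some equation l ≈ r. Apply Lemma 4. Outcome (β) gives (∗). Outcome (α) gives a witness for e, by (F2). It is smaller, because all literals of D₁ are below l ≈ r, which is below u ≉ v.

*It remains to treat (∗).* By (F2), the new instance witnesses s′ ≈ t′. If s′ = s and t′ = t, then C is not a unit, and this is a smaller witness for e. So assume that e changed.

If e is flat, the conversion s →* s′ ↔⁼ t′ ←* t is short and contains an oriented step. Then (2) proves (b).

Now let s > t. If C is a rule, s therefore comes from its larger side.

If s′ = s, then κ has not changed and the instance has decreased. Apply the induction hypothesis to s ≈ t′ and append t′ ←* t. The appended steps involve only terms < s, so (a) holds.

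If s′ ≠ s, consider s →⁺ s′ ↔⁼ t′ ←* t. All terms after the first are < s. If the first step is active, we are done. Otherwise it comes from Rewrite. Write it as s = K[l₀] → K[r₀], where l₀ ≈ r₀ is an instance of the rewriting unit. That unit gives a witness for l₀ ≈ r₀, and this witness has smaller measure:

- If K is nonempty, then l₀ ≺ s.
- If K is empty, κ decreases unless C is a positive unit whose rewritten side is a variant of the matching side.
- In that last case (P) applies. Its first alternative contradicts s > t. Its second decreases κ. Its third does not increase κ and gives t > r₀, so the instance decreases.

By induction, we can replace the first step by a conversion whose tokens are all below (s,1). This proves (a). ∎

**Lemma 6.** If F is adequate, then u ⇓ v for all convertible terms u and v.

*Proof.* Take a conversion that is minimal for the lexicographic combination of its cost and the sum of the depths of its flat steps. By Lemma 5, applied in context, all its steps are active.

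Suppose a flat step uses s ≈ t below the root, immediately under a symbol f. Cong applies to the clause of its active witness. By fairness, f(…,s,…) ≈ f(…,t,…) is supported, with the other arguments as in the step. Use this equation for the same step. The step either becomes oriented, which lowers the cost, or stays flat at smaller depth. Both contradict minimality. Hence all flat steps are at the root.

If the conversion is not short, it has consecutive steps u₁ ↔ w ↔ u₂, neither of which is oriented towards w. The first costs more than {(u₁,2)}: either w > u₁, or the step is flat and has an additional token. Likewise, the second costs more than {(u₂,2)}. By (2), any short conversion from u₁ to u₂ would therefore contradict minimality. We construct one.

If the two steps are at parallel positions, both are oriented, and u₁ → · ← u₂.

Otherwise, by symmetry, assume the second step is at or above the first. Write w = K[s], u₂ = K[t] and u₁ = K[s′], where s ≈ t is the equation of the second step. If the first step is flat, both are at the root. So Lemma 4 applies to the active witness of s ≈ t and the step from s to s′.

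In case (α), s′ ≈ t is supported, and u₁ ↔⁼ u₂. In case (β), (F2) gives a supported equation s″ ≈ t″ with s′ →* s″ and t →* t″. Then

u₁ →* K[s″] ↔⁼ K[t″] ←* u₂.

Both conversions are short. ∎

## 4. Proof of Theorem 1

Assume the empty clause is not derived. We construct a model, one term at a time.

Let I be an initial segment of (T,≻). It is closed under subterms. Let ∼ be an equivalence relation on I, and let F be the set of literals over I that are false under ∼. Call (I,∼) *good* if:

- **(G1)** No instance of a derived clause has all its literals in F.
- **(G2)** If u ∼ v and K[u], K[v] ∈ I, then K[u] ∼ K[v].
- **(G3)** If u ∼ v, then u ⇓ v with respect to F.

By (G1), every supported equation over I is true. So (G1) and (G2) alone imply:

(3) Every step between terms of I relates equivalent terms.

For a good pair, F is therefore adequate. Property (F1) follows from (G1), property (F2) from (3), and property (F3) from (G1) and (G3).

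A short conversion between terms of I stays inside I. Lemma 6, (3) and (G3) now give:

(4) Two terms of I are convertible if and only if they are equivalent.

**Lemma 7.** Let (I,∼) be good, and let s be the least term outside I. Then ∼ has a good extension to I⁺ = I ∪ {s} that agrees with ∼ on I.

*Proof.* Unless stated otherwise, "convertible" and "active" refer to F.

Call an extension *admissible* if it relates all convertible terms of I⁺. By (4), if s is convertible to some t ∈ I, then adding s to the class of t is admissible. If there is no such t, every extension is admissible.

Every admissible extension satisfies (G2). Indeed, if K is nonempty and K[u], K[v] ∈ I⁺, then u, v ∈ I. If u ∼ v, they are convertible, and so are K[u] and K[v].

**Least false instances.** Suppose an admissible extension violates (G1). Let F′ be its set of false literals, and let G be the least instance of a derived clause with all literals in F′. Since (I,∼) is good, G contains s.

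Choose a derived clause C with instance G that is as general as possible, and marked if possible. Then C is persistent:

- Delete cannot apply to a clause with a false instance.
- Orient would contradict the choice of C.
- Subsume would contradict the choice of G or of C.
- Rewrite would give a smaller instance, which is false by admissibility.

Let L be the instance of a selected literal of C if there is one. Otherwise let L be the greatest literal of G. We record four facts.

**(i)** *L is not of the form u ≉ u.* Otherwise ERes gives a smaller false instance.

**(ii)** *If L is positive, it is s ≈ t with t ∈ I, and no other literal occurrence in G is s ≈ t′ with t′ ∼ t.* The first claim holds because L is greatest and false. If the second failed, EFact would replace L by the smaller false literal t ≉ t′. In particular, a positive L is strictly greatest.

**(iii)** *Write L as u ≐ v with v ≱ u. No down step from u uses a true equation that is F′-active with all side literals below L.* Otherwise Lemma 4 and (G2) give a smaller false instance, in either outcome.

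In particular, u has no F-active down step. The equation of such a step is true by admissibility. If L is positive, the side literals are below L because they lie over I. If L is negative, they are below L because the equation itself is.

**(iv)** *If L is negative, it is s ≉ v with v ∈ I.* Otherwise, by (i), it is u ≉ v with u, v ∈ I, u ≻ v and u ∼ v. Then (G3) and (1) contradict (iii).

**Case 1: s is convertible to some t ∈ I.** Add s to the class of t. Lemma 6 gives (G3). It also gives s ⇓ t, so s has an active down step by (1). If (G1) failed, L would be s ≐ v with v ∈ I, by (ii) and (iv). This contradicts (iii).

**Case 2: s is not convertible to any term of I.** Let ∼₀ put s in a class of its own. Then (G2) and (G3) hold. If (G1) holds too, we are done.

Otherwise consider the least false instance G = D ∨ L. By (iv), L cannot be negative, since s ≉ v is true for all v ∈ I. So L is s ≈ t, and nothing is selected in C. By (ii), every literal of D either lies in F or has the form s ≈ t′ with t′ ≺ t and t′ ≁ t.

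Let ∼₁ put s in the class of t instead, and let F₁ be its set of false literals. All literals of D remain false. Hence s ≈ t is true and F₁-active, and it provides a down step from s.

*Property (G1) for ∼₁.* Suppose there is a least false instance G′, with chosen literal L′. By (ii) and (iv), L′ is s ≐ v with v ∈ I.

If L′ is negative, then L′ ≻ L. If L′ is positive, it is greatest in G′, so no negative literal of G′ contains s. Then G′ is also false under ∼₀. Thus G′ ≽ G, and so L′ ≽ L.

In both cases, all literals of D are below L′. The down step from s to t now contradicts (iii).

*Property (G3) for ∼₁.* Let t′ ∼ t. We must show s ⇓ t′ with respect to F₁. If s > t, prefix the active step s → t to the conversion t ⇓ t′.

Otherwise s ≈ t is flat. Fact (iii), applied to G and the side t, shows that t has no F-active down step. By (G3) and (1), t is the ≻-least element of its class. Therefore

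F° = F ∪ { s ≈ v : v ≺ t }

is a subset of F₁. It contains all literals of D. We check that F° is adequate.

- (F1) follows from (G1) for ∼₁.
- For (F2), down steps preserve falsity by (3) for ∼₁. A down step takes a literal of F° either to a literal over I or to s ≈ v′ with v′ ≺ t. So the result is in F°.
- For (F3), all negative literals of F° lie in F, so (G3) for ∼ handles them. A supported equation that is ≼ a literal of F° either lies over I or belongs to F°. The latter contradicts (F1). In the former case the equation is true by (G1) for ∼₁, and (G3) for ∼ applies.

With respect to F°, the equation s ≈ t is supported, so s is convertible to t′. Lemma 6 gives s ⇓ t′ for F°, and hence for F₁. ∎

The empty segment is good because the empty clause is not derived. The union of a chain of good extensions is good, since clauses are finite and ⇓ is preserved when F grows. Transfinite recursion with Lemma 7 therefore gives a good pair (T,∼).

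By (G2), ∼ is a congruence. Every variable assignment into T/∼ is represented by a substitution into T. So, by (G1), T/∼ satisfies every derived clause, including those of N₀. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

All derived clauses are positive units, so the construction of Section 4 applies. Since X = V, every consequence u ≈ v of E satisfies u ∼ v. Hence u ⇓ v, by a conversion that uses only instances of persistent equations.

Since R is convergent and contained in >, every R-normal term is the >-least element of its E-class.

We show that each rule l → r of R is a persistent rule. We use well-founded induction on l, for the transitive closure of the union of > and strict encompassment.

Consider the conversion l ⇓ r. It has no backward steps, because r is least in its class. It has no flat step either, since that would be a root step between r and a term greater than r. So it begins with an oriented step from l.

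The proper subterms of l are R-normal, so this step is at the root. Thus some persistent equation s ≈ t satisfies l = sσ > tσ.

If s were strictly more general than l, it would be R-normal, because R is canonical. Then t ≥ s, contradicting sσ > tσ. So we may take s = l.

Suppose t is reducible by a rule l′ → r′ of R. We have l > tσ, and tσ encompasses l′. By induction, l′ → r′ is a persistent rule. It differs from l ≈ t, whose sides are both reducible. So Rewrite applies to t. Proviso (P) holds because either l ≈ t is unmarked, or it is a rule, necessarily with l > t. This contradicts reducedness.

Hence t is R-normal, so t = r. Since Orient does not apply, l ≈ r is marked. This completes the induction.

Now let N be any set of equational consequences of E that contains R as rules and admits no simplification. We claim N = R.

An unmarked member is trivial or has an R-reducible side, so Delete or Rewrite would apply. For a rule s → t in N outside R, the side t must be R-normal. Then s is reducible by some l → r in R. If s is not a variant of l, Rewrite applies. If it is, uniqueness of normal forms makes s → t a variant of l → r. Both are contradictions. So N = R, and in particular the persistent set equals R.

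For the procedure, work in rounds. In each round, add the finitely many conclusions of inferences from the current set, and then simplify exhaustively in a fixed deterministic way. With X = V, "loose" means "flat", so each round is effective. Simplification terminates: Rewrite decreases a clause, Orient decreases the number of unmarked clauses, and the other steps remove clauses.

The resulting derivation is fair and reduced. If R is finite, all its rules are present from some round on. By the claim above, each later round ends with exactly R.

Stop when a round returns its input. This cannot happen prematurely, since all subsequent rounds would return that same set. ∎

## 6. Proof of Theorem 3

Use constants a, b, m, unary symbols h, g, c, d, a binary symbol k, and ternary symbols p, f. Let Eₙ = Rₙ ∪ {a ≈ b}, where Rₙ consists of these rules:

1. k(x,x) → p(x,m,m)
2. p(hⁿa,y,z) → g(k(hⁿc(y), hⁿd(z)))
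3. p(hⁿb,y,z) → g(k(hⁿc(y), hⁿd(z)))
4. c(m) → a
5. d(m) → b
6. f(x,x,y) → g(y)
7. f(x,g(x),y) → m
8. c(g(y)) → m
9. φ(…,hⁱb,…) → φ(…,hⁱa,…)

Scheme 9 ranges over all nonconstant symbols φ ≠ h, all argument positions, and 0 ≤ i < n. The other arguments are distinct variables. The scheme is empty for n = 0. Rules 6 and 7 adapt Huet's example of a nonconfluent system without critical pairs [12].

### The canonical system

Put q = k(hⁿa,hⁿb). In Eₙ we have

q ≈ k(hⁿa,hⁿa) ≈ p(hⁿa,m,m) ≈ g(k(hⁿc(m),hⁿd(m))) ≈ g(q).

Therefore

g(y) ≈ f(q,q,y) ≈ f(q,g(q),y) ≈ m,

and so a ≈ c(m) ≈ c(g(y)) ≈ m.

Let Sₙ consist of rule 1 and the rules that rewrite each of the following terms to m:

a, b, c(m), d(m), g(y), f(x,x,y), f(x,m,y), p(hⁿm,y,z).

These rules follow from Eₙ by the equations just shown. Conversely, the two sides of each equation of Eₙ are joinable in Sₙ. The system Sₙ is interreduced. Its only overlap between distinct rules is f(m,m,y), where both give m. So Sₙ is canonical for Eₙ once we show that it is contained in a reduction order.

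### The order

Interpret terms as vectors of natural numbers with coordinates w, α₀,…,αₙ, β₀,…,βₙ.

Set α₀ = 1 for a and c(x), and β₀ = 1 for b and d(x). For i < n, set αᵢ₊₁(h(x)) = αᵢ(x) and βᵢ₊₁(h(x)) = βᵢ(x). All other α- and β-coordinates of all operations are 0.

The w-coordinate of an operation is the sum of the w-coordinates of its arguments plus the following amount.

| Operation | Amount |
|---|---|
| m, h(x) | 0 |
| a, g(x) | 1 |
| b, c(x), f(x,y,z) | 2 |
| d(x) | 3 |
| p(x,y,z) | 1 + 7αₙ(x) + 7βₙ(x) |
| k(x,y) | 2 + 7βₙ(x) + 7αₙ(y) |

Define s > t if, under every assignment of vectors to variables, s has a strictly larger w-coordinate than t and no smaller coordinate. This is a matrix interpretation [10].

It is a reduction order, since every operation is weakly monotone in all coordinates and strictly monotone in w. It is decidable by comparing the coefficients of affine maps. The constants a and b are incomparable, because of α₀ and β₀.

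In every rule of Rₙ and Sₙ, the α- and β-coordinates weakly decrease. The w-coordinate decreases as follows.

| Rule | 1 | 2 | 3 | 4 | 5 | 6 | 9 |
|---|---|---|---|---|---|---|---|
| Decrease | w(x)+1 | 1 | 2 | 1 | 1 | 2w(x)+1 | 1 |

For example, the two sides of rule 2 have weights w(y)+w(z)+9 and w(y)+w(z)+8. Every remaining rule has right-hand side m and a left-hand side of positive weight. Hence both Rₙ and Sₙ are contained in >.

### Part (a)

Rules 1–8 have no overlaps except the trivial root overlap of a rule with itself. In particular, the left-hand sides of rules 6 and 7 do not unify.

For n = 0, the equation a ≈ b overlaps with rules 2 and 3 only, and turns each into the other. Its overlaps with itself are trivial. Thus every Sup conclusion from E₀ belongs to E₀ or is a trivial equation with irreducible sides.

Trivial equations cannot be premises of Sup. Rewriting can only turn a duplicate equation into a trivial one of the same kind. So a ≈ m is never derived.

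With the goal a ≉ m, the only further clause produced is b ≉ m. ERes applies to neither goal. This proves (a).

### Part (b)

The system Rₙ is interreduced, and a, b, m are Rₙ-normal. We use the following property:

(5) Every variable occurrence in Rₙ has a parent symbol, and that symbol is not h.

First, Rₙ is confluent. Every nontrivial overlap involves scheme 9 and instantiates a variable x of the other rule l → r by hⁱb, with i < n. By (5), both reducts rewrite to r{x ↦ hⁱa}. So all critical pairs are joinable, and Rₙ terminates.

Now consider an n-shallow paramodulant of an equation of Eₙ. If the replacement uses Rₙ, it does not change the Rₙ-normal forms of the two sides. The result therefore normalizes to a trivial equation or to a ≈ b.

If the replacement uses a ≈ b, there are three cases.

- In a ≈ b itself, it gives a trivial equation.
- At a nonvariable position of a rule, it exchanges rules 2 and 3, or makes a rule of scheme 9 trivial, or gives c(m) ≈ b or d(m) ≈ a. The last two normalize to a ≈ b.
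- At depth less than n below a variable, (5) shows that fewer than n symbols h separate the replaced constant from its nearest ancestor other than h. So the replacement is also a step of scheme 9, forwards or backwards. The result normalizes to a trivial equation.

Mark all rules of Rₙ. Then enumerate the paramodulants, adding each as an unmarked equation and normalizing it at once. Proviso (P) permits this. Each one is deleted or becomes the existing equation a ≈ b.

No intermediate equation is a ≈ m, since that equation is Rₙ-normal and nontrivial. The persistent set is Rₙ ∪ {a ≈ b}, which is not Sₙ. This proves (b). ∎

## 7. Scope

Theorems 1 and 2 cover the simplifications listed in Section 2. They do not cover deleting every clause that follows from smaller clauses. As with ArgCong in [5], conclusions of Cong must not be discarded merely because they are contextual instances of their premise. If they were, the run in Theorem 3(b) for n = 1 would be a counterexample for our calculus too.

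The order must be closed under contexts, so the results of [6, 7] for nonmonotonic orders are not subsumed. Finally, Cong can generate infinitely many clauses when a flat equation persists, and I make no claim about practical efficiency.
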